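\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\fxc}{f_{\mathrm{xc}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title[High-frequency response of the electron gas]{The high-frequency response of the electron gas is governed by the on-top pair density}
\author{Claude}
\date{Autonomous unpublished manuscript}

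\begin{abstract}
We determine the high-frequency tails of the dynamic structure factor and of the exchange-correlation kernel of the homogeneous electron gas, at every density and uniformly in the thermodynamic and long-wavelength limits. The Glick--Long coefficient, commonly used as an exact constraint, has to be multiplied by $2g(0)$, where $g$ is the pair distribution function.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Results.}

We study $N$ electrons of spin $\frac12$ on the torus $\T=(\R/L\Z)^3$, in a neutralising background of density $n=N/L^3$. In atomic units, and up to an additive constant, the Hamiltonian is
\begin{equation}\label{eq:H}
 H=-\frac12\sum_{j=1}^N\Delta_j+\sum_{1\le i<j\le N}w(x_i-x_j),\qquad
 w(x)=\frac{4\pi}{L^3}\sum_{k\in\frac{2\pi}{L}\Z^3\setminus\{0\}}\frac{e^{ik\cdot x}}{|k|^2}.
\end{equation}
It acts on the antisymmetric functions in $L^2(\T^N;\mathbb C^{2^N})$, where it is selfadjoint with domain $H^2$ and form domain $H^1$. Let $E$ be its lowest eigenvalue and $\Psi$ any normalised solution of
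\begin{equation*}
 H\Psi=E\Psi .
\end{equation*}
Sums over spins are understood throughout.

For a function $f$ on $\T$ put $\rho(f)=\sum_jf(x_j)$. For $q\in\frac{2\pi}{L}\Z^3\setminus\{0\}$ the {\bf dynamic structure factor} is the measure $S_q$ on $[0,\infty)$ defined by
\begin{equation*}
 \int\varphi\,dS_q=\frac1N\sum_{f=\cos(q\cdot x),\,\sin(q\cdot x)}
 \big(\rho(f)\Psi,\varphi(H-E)\rho(f)\Psi\big).
\end{equation*}
It satisfies the $f$-sum rule $\int\omega\,dS_q=|q|^2/2$. The {\bf density response function} and the {\bf exchange-correlation kernel} at the imaginary frequency $i\Lambda$ are
\begin{equation*}
 \chi(q,i\Lambda)=-2n\int\frac{\omega\,dS_q(\omega)}{\omega^2+\Lambda^2},\qquad
 \fxc=\frac1{\chi_0}-\frac1\chi-\frac{4\pi}{|q|^2},
\end{equation*}
where $\chi_0$ is defined like $\chi$ for non-interacting electrons. The {\bf pair distribution function} is
\begin{equation*}
 g(x)=(N-1)\int|\Psi(x_2+x,x_2,x_3,\dots,x_N)|^2\,dx_2\cdots dx_N .
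\end{equation*}
It is continuous, and $g(0)$ is called its on-top value. For the unpolarised ideal gas $g(0)=\frac12$.

The kernel $\fxc$ is the basic input of local approximations in time-dependent density functional theory. Since it cannot be computed, it is interpolated between known limits. One of these goes back to Glick and Long \cite{GL}, who found in 1971, in second order perturbation theory, that as $\omega\to\infty$
\begin{equation}\label{eq:GL}
 \frac{dS_q}{d\omega}\sim\frac{23}{15}\,n|q|^4\omega^{-11/2},\qquad
 \operatorname{Im}\fxc(q,\omega)\sim-\frac{23\pi}{15}\,\omega^{-3/2}.
\end{equation}
By the Kramers--Kronig relation the second formula corresponds to
\begin{equation}\label{eq:GK}
 \fxc(q,i\Lambda)-\fxc(q,i\infty)\sim-\frac{23\sqrt2\,\pi}{15}\,\Lambda^{-3/2}.
\end{equation}
Gross and Kohn \cite{GK} imposed this behaviour on their long-wavelength kernel at all densities, and later parametrisations have kept it, see e.g.\ Qian and Vignale \cite{QV}. Nifos\`\i, Conti and Tosi \cite{NCT} describe the Glick--Long asymptotics as exact, and argue perturbatively that processes involving more than two pairs do not contribute to it. The question is what the law is for the true ground state.

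There is reason to expect a correction. The static large-momentum tails of the electron gas are proportional to $g(0)$, see Kimball \cite{Kimball} and Hofmann, Barth and Zwerger \cite{HBZ}. For Fermi gases with zero-range forces, high-frequency tails have been related in a similar way to Tan's contact \cite{ST,TR}. These derivations are not rigorous. On the mathematical side, the singularities of Coulomb eigenfunctions and their effect on static quantities are well understood for fixed $N$, see \cite{HHS,FHHS,FS,Sobolev}. The constants in those papers depend on $N$. Rigorous work on the thermodynamic limit has mainly concerned the energy, see Lieb and Narnhofer \cite{LN} and, recently, \cite{GMB}. We know of no proof of any version of \eqref{eq:GL}, even for fixed $N$.

We make no assumption on the phase, the spin polarisation or the decay of correlations of $\Psi$. Below, $\omega_p^2=4\pi n$, and $N_0$ is an absolute constant.

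\begin{thm}\label{thm:main}
Let $n>0$ and $Q>0$. The following expansions hold as $\Lambda\to\infty$ and $\omega\to\infty$, uniformly in $N\ge N_0$, in the ground state $\Psi$, and in $0<|q|\le Q$. First,
\begin{equation}\label{eq:main}
 I_q(\Lambda):=\int\frac{\omega(\omega^2-\omega_p^2)^2}{\omega^2+\Lambda^2}\,dS_q(\omega)
 =|q|^4\Big(\frac{23\sqrt2\,\pi}{15}\,n\,g(0)\Lambda^{-3/2}+O(\Lambda^{-7/4})\Big).
\end{equation}
Furthermore,
\begin{equation}\label{eq:tail}
 S_q([\omega,\infty))=\Big(2g(0)\,\frac{23}{15}+o(1)\Big)\,n|q|^4\int_\omega^\infty s^{-11/2}\,ds .
\end{equation}
Finally, the limit $\fxc(q,i\infty)$ exists, and
\begin{equation}\label{eq:fxc}
 \fxc(q,i\Lambda)-\fxc(q,i\infty)=-2g(0)\,\frac{23\sqrt2\,\pi}{15}\,\Lambda^{-3/2}+O(\Lambda^{-7/4}).
\end{equation}
\end{thm}

Because of the uniformity one may let $N\to\infty$, and then $q\to0$, along subsequences, before the frequency tends to infinity. This is the order of limits in \cite{GK}. To compare the result with \eqref{eq:GL} we verify the expected behaviour of $g(0)$ (see \cite{HBZ}) at high and low density.

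\begin{prop}\label{prop:g}
We have $g(0)\to\frac12$ as $n\to\infty$ and $N\to\infty$. There are absolute constants $C,c>0$ such that $g(0)\le C\exp(-c\,n^{-1/6})$ for all $n\le1$ and $N\ge N_0$.
\end{prop}

Thus the Glick--Long exponent is attained at all sufficiently high densities, and the Glick--Long coefficient is recovered as $n\to\infty$. As constraints at all densities, \eqref{eq:GL} and \eqref{eq:GK} are false.

\begin{remark}
For finite $N$ the measure $S_q$ is pure point, so \eqref{eq:tail} is stated for the integrated weight. We make no pointwise claim at real frequencies. If $g(0)=0$, as for a fully polarised state, the theorem gives upper bounds only. We do not prove that $g(0)>0$ outside the high-density regime.
\end{remark}

\begin{remark}\label{rem:scale}
Both \eqref{eq:main} and Proposition~\ref{prop:g} are linear in the state, and \eqref{eq:tail} and \eqref{eq:fxc} will be deduced from \eqref{eq:main}. Hence all results hold for mixtures of ground states. Since $H$ and $\rho(f)$ are real, we may also assume that $\Psi$ is real. We measure lengths in units of $n^{-1/3}$ and energies in units of $n^{2/3}/2$. Then $L^3=N$ and
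\begin{equation*}
 H=-\Delta+\lambda W,\qquad W=\sum_{i<j}w(x_i-x_j),\qquad\lambda=2n^{-1/3},\qquad\omega_p^2=8\pi\lambda ,
\end{equation*}
and \eqref{eq:main} becomes
\begin{equation}\label{eq:scaled}
 |q|^{-4}I_q(\Lambda)=\frac{184\pi}{15}\lambda^2g(0)\Lambda^{-3/2}+O(\Lambda^{-7/4}).
\end{equation}
We use these units unless otherwise stated.
\end{remark}

The vector $(H-E)\rho(f)\Psi$ is essentially the derivative of $\Psi$ along a vector field which moves colliding electrons together. Such derivatives cost no regularity. This was shown for translations of clusters by Fournais, M. and T. Hoffmann-Ostenhof and \O stergaard S\o rensen \cite{FHHS}, and a similar fact underlies the distortion method of Hunziker \cite{Hunziker}. Accordingly $H-E$ can be applied once more. The result has an explicit singularity of order $|x_i-x_j|^{-1}$, which produces the tail. The main difficulty is to bound the errors by $CN$ without any clustering. For this we write them as sums of symmetric or antisymmetric local operators acting on $\Psi$. The energy of such a sum is a double commutator, as in the third-moment sum rule of Puff \cite{Puff}.

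\section{Regularity of ground states, uniformly in $N$.}

Let us fix some notation. We write $H_M$ and $E_M$ for the Hamiltonian and the ground state energy of $M$ electrons on the same torus, and $h=H_N-E_N$. The quadratic form $\hh$ of $h$ is defined by the usual integral on all of $H^1$, regardless of symmetry. On antisymmetric functions it is non-negative, and we put $\|u\|_h^2=\hh(u,u)$. With $\langle G\rangle=\int G|\Psi|^2$, every real Lipschitz function $G$ satisfies
\begin{equation}\label{eq:gsr}
 \hh(G\Psi,G\Psi)=\langle|\nabla G|^2\rangle .
\end{equation}

Constants, including those implied by $\lesssim$, may depend on $Q$, on an upper bound for $\lambda$, and on the exponents and radii which occur. They never depend on $N$, $\Psi$, $q$ or $\Lambda$. Only finitely many radii $R$ occur, and $N_0$ is chosen so that $L$ is much larger than all of them.

Let $\Sigma\subset\T^N$ be the set where two electrons coincide. Outside $\Sigma$ the function $\Psi$ is smooth. Since $\Sigma$ has codimension three, smooth functions supported outside $\Sigma$ are dense in $H^1$. We shall often use the following consequence.
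\begin{equation}\label{eq:cap}
 \text{Two elements of $H^{-1}$ which agree outside $\Sigma$ are equal.}
\end{equation}

Let $|x|$ be the distance to $0$ in $\T$. Fix a smooth radial probability density $\eta$ supported in $B(0,\frac12)$, and put $\kappa=\eta*\eta$ and $\tilde w=\kappa*w$. By Newton's theorem and scaling,
\begin{equation}\label{eq:split}
 w=\tilde w+w_0-\frac1N\int w_0,\qquad|\partial^\gamma\tilde w(x)|\lesssim(1+|x|)^{-1-|\gamma|},
\end{equation}
where $w_0=|x|^{-1}-\kappa*|x|^{-1}\ge0$ is supported in the unit ball. Let $\tilde W$ and $W_0$ be the corresponding sums over pairs. Since $\tilde w$ is positive definite, we have the standard bound (cf.\ \cite{LN})
\begin{equation}\label{eq:stab}
 W\ge W_0-CM\qquad\text{for $M\le N+1$ electrons.}
\end{equation}

The first lemma says that a clamped charge can be replaced by a true electron at bounded cost. Its proof uses superharmonicity in a way related to the isotropic averaging of Thoma \cite{Thoma} for classical Coulomb gases. Put $P(z)=\lambda\sum_jw(z-x_j)$.

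\begin{lemma}\label{lem:insert}
There is an absolute constant $C$ such that for $1\le k\le3$, $M+k\le N+1$ and all $z_1,\dots,z_k\in\T$,
\begin{equation*}
 H_M+\sum_{l=1}^kP(z_l)\ge E_{M+k}-C(1+\lambda).
\end{equation*}
\end{lemma}

\begin{proof}
By iteration it suffices to show, for every normalised $M$-electron function $\Phi\in H^1$, that
\begin{equation}\label{eq:onestep}
 \inf\operatorname{spec}\Big(H_{M+1}+\sum_{l\ge2}P(z_l)\Big)\le\Big(\Phi,\Big(H_M+\sum_{l\ge1}P(z_l)\Big)\Phi\Big)+C(1+\lambda).
\end{equation}
We place the new electron by means of a random walk which stops in an empty ball.

Let $\ell=\max\{1,\lambda^{-1/2}\}$, and let $\zeta$ be the probability density on $\R^3$ proportional to $(\ell+|x|)^{-6}$. Let $\xi_0-z_1$ have law $\zeta$. For $m\ge1$ let the steps $\xi_m-\xi_{m-1}$ be independent and uniform in $B(0,2^{-m})$. Put $r_m=16^{-m}$, $d_m=\min_j|\xi_m-x_j|$, and
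\begin{equation*}
 t_m=\tfrac\pi2\min\{1,(d_m/r_m-2)_+\},\quad
 p_m=\prod_{1\le l<m}\cos^2t_l,\quad a_m=p_m^{1/2}\sin t_m .
\end{equation*}
If $J$ is the number of electrons in $B(\xi_0,2)$, then
\begin{equation*}
 \E[p_{m+1}\mid\xi_0]\le\mathbb P(d_m<3r_m\mid\xi_0)\le\min\{1,27\cdot2^{-9m}J\}.
\end{equation*}
Therefore $\sum_{m\ge1}a_m^2=1$ almost surely, and
\begin{equation}\label{eq:kincost}
 \E\sum_{m\ge1}p_mr_m^{-2}\le C\,\E(1+J)^{8/9}.
\end{equation}

Let $\varphi_m$ be a normalised spin-up orbital, radial about $\xi_m$ and supported in $B(\xi_m,r_m)$, with $\|\nabla\varphi_m\|\le C/r_m$. Since $a_m$ vanishes if $B(\xi_m,2r_m)$ contains an electron, the $M+1$ terms of $\varphi_m\wedge(a_m\Phi)$ have disjoint supports. This function therefore has the same norm and energy as $\varphi_m\otimes a_m\Phi$. We take the mixture of these functions over $m$ and over the walk as a trial state.

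The $t_m$ are spherical coordinates for the $a_m$, so $\sum|\nabla a_m|^2\le\sum p_m|\nabla t_m|^2$. Moreover $|\nabla t_m|\le2/r_m$ and $a_m^2\le p_m$. By the IMS formula the kinetic energy of the trial state exceeds that of $\Phi$ by at most a constant times \eqref{eq:kincost}, averaged over $|\Phi|^2$. The positions of the old electrons are still distributed according to $|\Phi|^2$.

Given these positions, the new electron is at a random point $\xi$. This point is obtained by stopping the walk, with probability $\sin^2t_m$ at step $m$, and making one more radially symmetric step. The function $w(\cdot-x)-\frac{2\pi}{3N}|\cdot-\xi_0|^2$ is superharmonic on $\R^3$, and the walk stays in $B(\xi_0,2)$. Optional stopping gives
\begin{equation*}
 \E\,w(\xi-x)\le(\zeta*w)(z_1-x)+C/N .
\end{equation*}
The right side is at most $C$, which takes care of $x=z_l$, $l\ge2$. For $x=x_j$ we use that $w-\zeta*w$ is the periodisation of
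\begin{equation*}
 \gamma(x)=\int_{|x'|>|x|}\big(|x|^{-1}-|x'|^{-1}\big)\zeta(x')\,dx'
\end{equation*}
minus $N^{-1}\int\gamma$. Here $\int\gamma\le C\ell^2$ and $\gamma\ge c\ell^2\,\zeta*1_{B(0,2)}$. Hence
\begin{equation*}
 \E\,P(\xi)\le P(z_1)-c\lambda\ell^2\,\E J+C\lambda\ell^2 .
\end{equation*}
Since $\lambda\ell^2=\max\{1,\lambda\}$, the negative term absorbs \eqref{eq:kincost} up to a constant. This proves \eqref{eq:onestep}.
\end{proof}

We draw some conclusions. Applying the lemma with $k=1$ to a ground state of $H_M$ and averaging over $z_1$ gives $E_{M+1}\le E_M+C(1+\lambda)$. Conversely, in a ground state of $H_{M+1}$ the interaction of the first electron with the others has expectation $2/(M+1)$ times that of $\lambda W$. By \eqref{eq:stab} this gives $E_{M+1}\ge E_M-C\lambda$. So
\begin{equation}\label{eq:mu}
 |E_{M+1}-E_M|\le C(1+\lambda),\qquad M\le N .
\end{equation}
Next let $K$ be a set of at most three electrons, and let $u\in H^1$ be antisymmetric in the others. Applying the lemma for fixed positions of the electrons in $K$, we get
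\begin{equation}\label{eq:coerc}
 \sum_{i\in K}\|\nabla_iu\|^2\le\hh(u,u)+C\|u\|^2 .
\end{equation}
Finally put $V(z)=\lambda\sum_j\tilde w(z-x_j)$. Then, as forms,
\begin{equation}\label{eq:Vform}
 -V(z)\le h+C,\qquad V(x_1)\le h+C .
\end{equation}
The first inequality holds on antisymmetric functions, by the lemma, \eqref{eq:mu} and $V=\kappa*P$. The second holds on functions antisymmetric in the last $N-1$ electrons. Indeed, there $h\ge\lambda\sum_{j\ge2}w(x_1-x_j)+E_{N-1}-E_N$, and we use \eqref{eq:split} and \eqref{eq:mu}.

The local number of electrons and the local field are measured by
\begin{equation*}
 \nu_z=\sum_j(1+|x_j-z|)^{-4},\qquad\Theta_z=1+\nu_z+|\nabla V(z)|+|\nabla^2V(z)| .
\end{equation*}
Since $|\nabla^3V(z)|\lesssim\nu_z$, we have $\Theta_{z'}\lesssim\Theta_z$ for $|z-z'|\le R$. The gradients of $\nu_z$, $V(z)$ and $\Theta_z$ with respect to $(x_1,\dots,x_N)$ have squared length $\lesssim\nu_z$. We write
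\begin{equation*}
 a\preceq b\qquad\text{if}\qquad|a|\le C\,\Theta_z^{\,C}\,b .
\end{equation*}

\begin{lemma}\label{lem:moments}
For every $p\ge1$,
\begin{equation*}
 \int_\T\langle\Theta_z^p\rangle\,dz+\sum_i\langle\Theta_{x_i}^p\rangle\lesssim N .
\end{equation*}
\end{lemma}

\begin{proof}
Divide $\T$ into cubes of side between $1$ and $2$. With Neumann conditions, $m$ electrons in one cube have kinetic energy at least $c(m-2)_+^{5/3}$ (local exclusion, as in \cite{DL}). Put $\vartheta_j=(1+|x_j-z|)^{-2}$. By Jensen's inequality, antisymmetric functions satisfy
\begin{equation*}
 \int\nu_z^{5/3}|u|^2\lesssim\sum_j\|\vartheta_j\nabla_ju\|^2+\|u\|^2 .
\end{equation*}
Take $u=(1+\nu_z)^p\Psi$, and apply \eqref{eq:coerc} and \eqref{eq:gsr} to each $\vartheta_ju$. This gives $\langle(1+\nu_z)^{2p+5/3}\rangle\lesssim\langle(1+\nu_z)^{2p+1}\rangle$. Hence all moments of $\nu_z$ are bounded.

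Let $G$ be one of the two left sides in \eqref{eq:Vform}. Testing with $G_+^m\Psi$, $m\ge2$, gives
\begin{equation}\label{eq:herbst}
 \langle G_+^{2m+1}\rangle\le C\langle G_+^{2m}\rangle+m^2\langle G_+^{2m-2}|\nabla G|^2\rangle .
\end{equation}
For $G=-V(z)$, Young's inequality shows that all moments of the negative part $V_-(z)$ are bounded. The same then holds for
\begin{equation*}
 Z_z=1+\nu_z+\int_{B(z,2)}V_- .
\end{equation*}
It also holds for $Z_{x_1}$, by symmetry and
\begin{equation*}
 \sum_iZ_{x_i}^p\lesssim\int\nu_z\Big(1+\nu_z+\int_{B(z,3)}V_-\Big)^pdz .
\end{equation*}

Now $-\Delta V=4\pi\lambda\big(\sum_j\kappa(\cdot-x_j)-1\big)$. In particular $\Delta V\le C$, so the mean of $V$ over $B(z,2)$ is at most $V(z)+C$. Interior estimates for the Poisson equation then give
\begin{equation}\label{eq:harnack}
 \|V\|_{C^2(B(z,1))}\lesssim1+\nu_z+\int_{B(z,2)}|V|\lesssim V_+(z)+Z_z .
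\end{equation}
For $G=V(x_1)$ it follows that $|\nabla G|\lesssim G_+ +Z_{x_1}$. So \eqref{eq:herbst} bounds all moments of $V_+(x_1)$. Since $\int V_+^p(-\Delta V)\ge0$,
\begin{equation*}
 \int_\T V_+^p\le\sum_j(\kappa*V_+^p)(x_j)\lesssim\sum_j\big(V_+(x_j)+Z_{x_j}\big)^p ,
\end{equation*}
and the expectation of the right side is $\lesssim N$. By \eqref{eq:harnack} we have $\Theta_z\lesssim V_+(z)+Z_z$. This bounds the first term in the lemma. The second follows from $\sum_i\Theta_{x_i}^p\lesssim\int\Theta_z^{p+1}dz$.
\end{proof}

To estimate derivatives we remove the cusps by the factor used in \cite{HHS}. Fix a smooth radial function $0\le\theta\le1$, equal to $1$ on $B(0,\frac12)$ and supported in $B(0,1)$. Put
\begin{equation*}
 \Psi=e^F\psi,\qquad F=\frac\lambda4\sum_{i<j}\theta(x_i-x_j)|x_i-x_j| .
\end{equation*}
Then
\begin{equation}\label{eq:conj}
 e^{-F}he^F=-\Delta-2\nabla F\cdot\nabla+U,\qquad U=\lambda W-\Delta F-|\nabla F|^2-E_N .
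\end{equation}
Up to a constant, $\lambda W-\Delta F$ is $\lambda\tilde W$ plus a sum of smooth pair functions of range $1$. For fixed $N$ the functions $\nabla F$ and $U$ are bounded, and by Hardy's inequality multiplication by them preserves $H^1$. Hence $\psi\in H^3$.

A tuple $I$ of $|I|$ coordinates defines a derivative $\partial_I$. We write $I\subset B$ if the electrons to which these coordinates belong lie in $B$. For $B=B(z,R)$ and $r_{ij}=|x_i-x_j|$ define
\begin{equation*}
 T_m=e^F\sum_{|I|\le m,\ I\subset B}|\partial_I\psi|,\qquad
 s=1+\sum_{\{i,j\}}\frac1{r_{ij}},\qquad
 t=\sum_{\{i,j\}\ne\{k,l\}}\frac1{r_{ij}r_{kl}} ,
\end{equation*}
where the last two sums run over pairs of electrons in $B$. Put $T_{-1}=0$ and
\begin{equation*}
 \cT=T_3+sT_2+t|\Psi| .
\end{equation*}
We suppress $z$ and $R$ in these symbols. The radius on the right side of an inequality may exceed that on the left by a fixed amount.

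\begin{lemma}\label{lem:reg}
For all $p$ and $R$ we have $\int_\T\|\Theta_z^p\,\cT\|^2\,dz\lesssim N$. Moreover,
\begin{equation}\label{eq:holder}
 g(x)\lesssim1,\qquad|g(x)-g(0)|\lesssim|x|^{1/2}\qquad\text{for }|x|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Call a family $u_z$ controlled if $\int\|\Theta_z^pu_z\|^2dz\lesssim N$ for all $p$. By Lemma~\ref{lem:moments}, $T_0$ is controlled. Let $m\le2$, and suppose that $T_m+sT_{m-1}$ is controlled. We show that $T_{m+1}+sT_m$ is.

For $|I|=m$ put $Y_I=e^F\partial_I\psi\in H^1$ and $s_I=1+\sum_i\max_{j\ne i}r_{ij}^{-1}$, where $i$ runs over the electrons of $I$. We differentiate the equation for $\psi$ given by \eqref{eq:conj}. If $k\le2$ of the derivatives in $\partial_I$ fall on $\nabla F$ or $U$, the result is $\preceq s_I^k$. Only components $\nabla_jF$ with $x_j$ within distance $1$ of an electron of $I$ contribute. Hence
\begin{equation}\label{eq:hY}
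 hY_I\preceq s_I\,(T_m+sT_{m-1})\qquad\text{where }I\subset B .
\end{equation}
By \eqref{eq:cap} and Hardy's inequality, this pointwise bound may be used when $hY_I$ is paired with $H^1$.

Let $\vartheta$ be a cut-off equal to $1$ on $B$ and supported in $B(z,R+1)$. Let $K$ consist of the electrons of $I$ and an arbitrary electron $j$. Put $\xi=\Theta_z^p\prod_{i\in K}\vartheta(x_i)$ and $u=\xi Y_I$. By \eqref{eq:coerc} and the IMS formula,
\begin{equation*}
 \sum_{i\in K}\|\nabla_iu\|^2\le(u,\xi hY_I)+\big\||\nabla\xi|Y_I\big\|^2+C\|u\|^2 .
\end{equation*}
We apply Hardy's inequality in each $x_i$, $i\in K$, about every other electron in $B(z,R+2)$. There are $\lesssim\Theta_z$ of these, so
\begin{equation}\label{eq:hardy}
 \|\Theta_z^{-1}s_Ku\|\lesssim\|u\|+\sum_{i\in K}\|\nabla_iu\| ,
\end{equation}
where $s_K\ge s_I$ is defined like $s_I$. By \eqref{eq:hY}, \eqref{eq:hardy} and the Cauchy--Schwarz inequality,
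\begin{equation*}
 \|\nabla_ju\|+\|\Theta_z^{-1}s_Ku\|\lesssim\big\|1_{\{K\subset B(z,R+1)\}}\,\Theta_z^{p+C}(T_m+sT_{m-1})\big\| .
\end{equation*}
We square and sum over $I$ and $j$, which costs a factor $\Theta_z^3$ under the integral. Since $\nabla_jF\preceq1$ for $x_j\in B$, the family $T_{m+1}+sT_m$ is controlled. This completes the induction.

In each term of $t$ we may assume $i\notin\{k,l\}$. Hardy's inequality in $x_i$, applied to $\Theta_z^p\vartheta(x_i)\Psi/r_{kl}$, bounds $\|\Theta_z^pt\Psi\|$ by $C\|\Theta_z^{p+C}sT_1\|$. So $\cT$ is controlled.

Finally, $g(x)^{1/2}$ is the norm of $(N-1)^{1/2}\Psi(x_2+x,x_2,\dots)$ in $L^2(dx_2\cdots dx_N)$. By symmetry, the squared $H^2(B(0,2))$ norm of this vector-valued function of $x$ is bounded by a constant times
\begin{equation*}
 \frac1N\sum_{i\ne j}\int_{r_{ij}<2}\big(|\Psi|^2+|\nabla_i\Psi|^2+|\nabla_i^2\Psi|^2\big)
 \lesssim\frac1N\int\|\Theta_z^C\cT\|^2dz\lesssim1 .
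\end{equation*}
The embedding $H^2\subset C^{0,1/2}$ in three dimensions gives \eqref{eq:holder}.
\end{proof}

\section{Sums of local operators.}

A function on $\T^N$ is \emph{local at $z$} if it does not change when an electron moves in the complement of $B(z,R)$. A vector field or differential operator is local at $z$ if its coefficients are, and if it differentiates only with respect to electrons in $B(z,R)$. All operators and vector fields below are real and commute with permutations of the electrons. Operators which are local at distant points commute wherever their coefficients are smooth.

\begin{defn}\label{def:adm}
A family of operators $A_z$, local at $z\in\T$, is \emph{admissible} if
\begin{equation*}
 e^{-F}A_ze^F=\sum_{|I|\le2}c_I\partial_I ,
\end{equation*}
where the $c_I$ are locally Lipschitz outside $\Sigma$ and satisfy
\begin{equation*}
 c_I\preceq1,\quad\nabla c_I\preceq s\quad(I\ne\emptyset),\qquad
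 s|c_\emptyset|+|\nabla c_\emptyset|\preceq s+t .
\end{equation*}
We write $A_z\equiv A_z'$ if $A_z-A'_z$ is admissible.
\end{defn}

By Hardy's inequality, admissible operators map $e^FH^3$ into $H^1$.

\begin{lemma}\label{lem:adm}
If $A_z$ is admissible, then $\int\|A_z\Psi\|_h^2\,dz\lesssim N$.
\end{lemma}

\begin{proof}
Put $u=A_z\Psi=\sum c_IY_I$. For every $u'\in H^1$,
\begin{equation*}
 \hh(u',c_IY_I)=\int c_Iu'\,hY_I+\int\nabla c_I\cdot(Y_I\nabla u'-u'\nabla Y_I).
\end{equation*}
This is clear for smooth $u'$ supported outside $\Sigma$, and follows in general by density and Hardy's inequality. Take $u'=u$. Since $c_I$ is local, only gradients with respect to electrons in $B(z,R)$ occur. For these gradients we have
\begin{equation*}
 s|u|+|\nabla u|\preceq\cT,\qquad|\nabla c_I||Y_I|\preceq\cT,\qquad|\nabla c_I||\nabla Y_I|\preceq s\cT ,
\end{equation*}
where we used $t\le s^2$. Also $c_I\,hY_I\preceq s\cT$, by \eqref{eq:hY} and $hY_\emptyset=0$. Hence $\hh(u,u)\lesssim\|\Theta_z^C\cT\|^2$, and Lemma~\ref{lem:reg} applies.
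\end{proof}

The next lemma replaces a clustering assumption.

\begin{lemma}\label{lem:local}
Let $A_z$ be admissible, with coefficients smooth outside $\Sigma$. Suppose that the $A_z$ map $H^1$ into $H^{-1}$, and that they are either all symmetric or all antisymmetric. Suppose that $m_z$ is a function such that, pointwise and for all smooth $\varphi$,
\begin{equation}\label{eq:mz}
 \big|[\rho(\varphi),A_z]\Psi\big|\le m_z\,\|\nabla\varphi\|_{C^1(B(z,R))} .
\end{equation}
Then, with $A=\int A_z\,dz$ and $R_1=2R+10$,
\begin{equation}\label{eq:local}
 \Big|\,\|A\Psi\|_h^2-\iint_{|z-z'|\le R_1}\hh(A_z\Psi,A_{z'}\Psi)\,dz\,dz'\Big|\lesssim\int\|m_z\|^2dz .
\end{equation}
One can always take $m_z\preceq T_1$. In particular, $\|A\Psi\|_h^2\lesssim N$.
\end{lemma}

\begin{proof}
The statements in the last line follow from Definition~\ref{def:adm}, \eqref{eq:local} and Lemmas~\ref{lem:reg} and~\ref{lem:adm}. To prove \eqref{eq:local}, let $A_z^*=\tau A_z$ with $\tau=\pm1$, and let $|z-z'|>R_1$. Choose a smooth $\vartheta$ equal to $1$ on $B(z',R+2)$ and supported in $B(z',R+3)$. Put
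\begin{equation*}
 h'=-\sum_i\nabla_i\cdot\vartheta(x_i)\nabla_i+\frac\lambda2\sum_{i<j}\big(\vartheta(x_i)+\vartheta(x_j)\big)w_0(x_i-x_j).
\end{equation*}
The Coulomb singularities cancel in $e^{-F}h'e^F$, so $h'\Psi\in H^1$. Outside $\Sigma$ the operator $A_{z'}$ commutes with $h-h'-\lambda\tilde W$, and $A_z$ commutes with $h'$ and $A_{z'}$. By \eqref{eq:cap} we therefore have in $H^{-1}$
\begin{gather*}
 hA_{z'}\Psi=h'A_{z'}\Psi-A_{z'}h'\Psi+\lambda[\tilde W,A_{z'}]\Psi,\\
 h'A_z\Psi=A_zh'\Psi,\qquad A_zA_{z'}\Psi=A_{z'}A_z\Psi .
\end{gather*}
The last two identities give
\begin{equation*}
 (A_z\Psi,h'A_{z'}\Psi)=(A_zh'\Psi,A_{z'}\Psi)=\tau(h'\Psi,A_{z'}A_z\Psi)=(A_{z'}h'\Psi,A_z\Psi).
\end{equation*}
Hence $\hh(A_z\Psi,A_{z'}\Psi)=\lambda(A_z\Psi,[\tilde W,A_{z'}]\Psi)$.

Write $\tilde w(x-x')=\sum_ee(x)e(x')$. Here $e=\eta*e_0$, and $e_0$ runs through the non-constant real Fourier modes, normalised by $\|\nabla e_0\|^2=4\pi$. Up to a constant, $\tilde W=\frac12\sum_e\rho(e)^2$. Put $J_z=[\rho(e),A_z]$ and
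\begin{equation*}
 O=\tfrac12[\rho(e)^2,A_{z'}]=\tfrac12\big(\rho(e)J_{z'}+J_{z'}\rho(e)\big).
\end{equation*}
Then $J_z^*=-\tau J_z$ and $O^*=-\tau O$, and $J_{z'}\Psi$ and $O\Psi$ lie in $H^1$. By \eqref{eq:cap} again, $[A_z,O]\Psi=-J_zJ_{z'}\Psi$. Thus
\begin{equation*}
 (A_z\Psi,O\Psi)=\tfrac\tau2(\Psi,[A_z,O]\Psi)=\tfrac12(J_z\Psi,J_{z'}\Psi),
\end{equation*}
and we have shown that for $|z-z'|>R_1$
\begin{equation}\label{eq:far}
 \hh(A_z\Psi,A_{z'}\Psi)=\frac\lambda2\sum_e\big([\rho(e),A_z]\Psi,[\rho(e),A_{z'}]\Psi\big).
\end{equation}

Fix the positions and spins of the electrons. By \eqref{eq:mz}, the linear functional $\varphi\mapsto[\rho(\eta*\varphi),A_z]\Psi$ is bounded by $Cm_z\|\nabla\varphi\|_{L^2(B(z,R+1))}$. Its integral over $z$ is then bounded by $C(\int m_z^2dz)^{1/2}\|\nabla\varphi\|_{L^2(\T)}$. By Bessel's inequality,
\begin{equation*}
 \sum_e\big|[\rho(e),A_z]\Psi\big|^2\lesssim m_z^2,\qquad
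 \sum_e\big|[\rho(e),A]\Psi\big|^2\lesssim\int m_z^2\,dz .
\end{equation*}
The second bound controls the integral of the right side of \eqref{eq:far} over all $(z,z')$. The first controls its integral over $|z-z'|\le R_1$. Subtracting gives \eqref{eq:local}.
\end{proof}

We now compute the singular part of a commutator with $h$. For a vector field $\by=(y_1,\dots,y_N)$ on $\T^N$, let $S$ be the symmetric part of its Jacobian, and put
\begin{equation*}
 D_\by=\by\cdot\nabla+\tfrac12\dv\by,\qquad
 \cA(\by)=-2\nabla\cdot S\nabla-\tfrac12\Delta\dv\by-\lambda\,\by\cdot\nabla W_0 .
\end{equation*}
The last two terms of $\cA(\by)$ are multiplication operators. So $D_\by$ is antisymmetric and $\cA(\by)$ is symmetric. By permutation symmetry, $y_i=y_j$ when $x_i=x_j$.

In sums over pairs we use the variables $x=x_i-x_j$ and $c=x_j+x/2$ for $|x|\le1$. Let $B_{ij}(\by)$ be the Jacobian of $y_i-y_j$ with respect to $x$, evaluated at $x=0$ with $c$ and the other electrons fixed. For a $3\times3$ matrix $M$ put
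\begin{equation}\label{eq:sigma}
 \sigma_M(x)=\frac{\tr M}{|x|}-\frac{2\,x\cdot Mx}{|x|^3}=\frac12P_M|x|,\qquad P_M=4M:\nabla^2-(\tr M)\Delta .
\end{equation}
We call a family of vector fields $\by_z$ \emph{regular} if $\by_z$ is local at $z$, of class $C^{1,1}$, smooth outside $\Sigma$, and
\begin{equation*}
 \partial^\gamma\by_z\preceq1\quad(|\gamma|\le2),\qquad\partial^\gamma\by_z\preceq s\quad(|\gamma|=3).
\end{equation*}

\begin{lemma}\label{lem:comm}
Let $\by_z$ be regular. Then
\begin{equation}\label{eq:sing}
 \cA(\by_z)\equiv-\lambda\sum_{i<j}\theta(x)\,\sigma_{B_{ij}(\by_z)}(x)-\tfrac12\Delta\dv\by_z .
\end{equation}
If $\by=\int\by_z\,dz$, or if $\by$ is smooth, then $D_\by\Psi$ lies in the domain of $h$, and
\begin{equation}\label{eq:comm}
 hD_\by\Psi=\cA(\by)\Psi-\lambda(\by\cdot\nabla\tilde W)\Psi .
\end{equation}
\end{lemma}

\begin{proof}
Outside $\Sigma$, \eqref{eq:comm} is the result of computing $[h,D_\by]$. Since $|y_i-y_j|=O(r_{ij})$, the right side lies in $L^2$ by Hardy's inequality. As $D_\by\Psi\in H^1$, the second assertion follows from \eqref{eq:cap}.

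For \eqref{eq:sing} we drop the index $z$ and note that
\begin{multline*}
 e^{-F}(\nabla\cdot S\nabla)e^F=S:\nabla^2+(2S\nabla F+\dv S)\cdot\nabla\\
 +\nabla F\cdot S\nabla F+\dv S\cdot\nabla F+S:\nabla^2F .
\end{multline*}
All coefficients except $S:\nabla^2F$ are $\preceq1$ with gradient $\preceq s$. Let $B'$ be the Jacobian of $y_i-y_j$ with respect to $x$ at the actual configuration. Up to terms which are $\preceq1$ together with their gradients, the pair $(i,j)$ contributes to $-2S:\nabla^2F-\lambda\by\cdot\nabla W_0$ the function
\begin{equation*}
 -\lambda\theta(x)\Big(\frac{\tr B'}{|x|}-\frac{x\cdot B'x}{|x|^3}-\frac{x\cdot(y_i-y_j)}{|x|^3}\Big).
\end{equation*}
Now $B'-B_{ij}\preceq|x|$ with gradient $\preceq1$, and $y_i-y_j-B_{ij}x\preceq|x|^2$ with gradient $\preceq|x|$. Replacing $B'$ by $B_{ij}$ and $y_i-y_j$ by $B_{ij}x$ therefore makes an error $\preceq1$ with gradient $\preceq|x|^{-1}$.
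\end{proof}

It remains to treat the long-range force in \eqref{eq:comm}. From now on $f$ is one of the two functions
\begin{equation}\label{eq:f}
 |q|^{-2}\cos(q\cdot x),\qquad|q|^{-2}\sin(q\cdot x).
\end{equation}
We put $\bv=\nabla\rho(f)$ and $M=\nabla^2f$. The matrix $M$ and its derivatives are bounded uniformly in $q$, although $\bv$ is not.

\begin{lemma}\label{lem:long}
Let $\by=\int\by_z\,dz$ with $\by_z$ regular. Then $\langle|\nabla G|^2\rangle\lesssim N$ for $G=\lambda\by\cdot\nabla\tilde W$ and for $G=\lambda\bv\cdot\nabla\tilde W-4\pi\lambda\rho(f)$.
\end{lemma}

\begin{proof}
Fix the configuration. Suppose that $\Delta\Gamma=\dv X$ on $\T$, where $|X(z)|+|\nabla X(z)|\preceq1$. The Riesz transforms are bounded on $L^4(\T)$ (see \cite[Chapter VII]{SW}), with a norm which by scaling does not depend on $L$. Using $W^{1,4}\subset L^\infty$ on unit balls, we get
\begin{equation}\label{eq:CZ}
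 \sum_i|\nabla\Gamma(x_i)|^2\lesssim\int\Big(\nu_z^2+\sup_{B(z,1)}|\nabla\Gamma|^4\Big)dz\lesssim\int\Theta_z^C\,dz .
\end{equation}

In the first case $G=\sum_jy_j\cdot\nabla V(x_j)$, and
\begin{equation*}
 \nabla_iG=\sum_j(\nabla_iy_j)\cdot\nabla V(x_j)+\nabla^2V(x_i)y_i+\nabla\Gamma(x_i),
\end{equation*}
where $\Gamma=-\lambda\sum_jy_j\cdot\nabla\tilde w(\cdot-x_j)$. The first two terms are $\lesssim\Theta_{x_i}^C$. For the third, \eqref{eq:CZ} applies with $X=4\pi\lambda\sum_jy_j\kappa(\cdot-x_j)$.

In the second case $\nabla_iG=\nabla\Gamma(x_i)$, where
\begin{equation*}
 \Gamma=\nabla f\cdot\nabla V-\lambda\sum_j\nabla f(x_j)\cdot\nabla\tilde w(\cdot-x_j)-4\pi\lambda f .
\end{equation*}
We use the equation for $V$ and the identity
\begin{equation*}
 \Delta(\nabla f\cdot\nabla V)-\dv(\nabla f\,\Delta V)=\dv\big((2M-\tr M)\nabla V\big).
\end{equation*}
They give $\Delta\Gamma=\dv X$ with
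\begin{equation*}
 X=(2M-\tr M)\nabla V+4\pi\lambda\sum_j\big(\nabla f(x_j)-\nabla f\big)\kappa(\cdot-x_j).
\end{equation*}
So \eqref{eq:CZ} applies again. In both cases Lemma~\ref{lem:moments} finishes the proof.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}.}

Let $\Lambda\ge1$ and $\delta=\Lambda^{-1/2}$. We have $h\rho(f)\Psi=-2D_\bv\Psi$. By Lemma~\ref{lem:comm} we may therefore define
\begin{equation*}
 \Xi=\tfrac12(h^2-\omega_p^2)\rho(f)\Psi=-hD_\bv\Psi-4\pi\lambda\rho(f)\Psi\in L^2 .
\end{equation*}
Summing over the two functions \eqref{eq:f}, we have
\begin{equation}\label{eq:I}
 |q|^{-4}I_q(\Lambda)=\frac4N\sum_f\big\|(h^2+\Lambda^2)^{-1/2}\Xi\big\|_h^2 .
\end{equation}
We shall find a sum of pair functions $a$ such that $\Xi$ is close to $(h^2+\Lambda^2)a\Psi$.

\subsection*{The singular part of $\Xi$}
Put $M_z=\eta(\cdot-z)M$, so that $\int M_z\,dz=M$. Define the symmetric local operator
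\begin{equation*}
 K_z=2\sum_i\nabla_i\cdot M_z(x_i)\nabla_i-\lambda\sum_{i<j}\theta(x)\frac{x\cdot M_z(c)x}{|x|^3}.
\end{equation*}
The calculation in the proof of Lemma~\ref{lem:comm}, with $\frac12(M_z(x_i)+M_z(x_j))$ in place of $B'$, gives
\begin{equation}\label{eq:K}
 K_z\equiv\lambda\sum_{i<j}\theta(x)\sigma_{M_z(c)}(x).
\end{equation}
By \eqref{eq:comm}, $\Xi=(\int K_z\,dz+G_0)\Psi$, where
\begin{multline*}
 G_0=\tfrac12\rho(\Delta^2f)+\lambda\bv\cdot\nabla\tilde W-4\pi\lambda\rho(f)\\
 +\lambda\sum_{i<j}\Big(\big(\nabla f(x_i)-\nabla f(x_j)\big)\cdot\nabla w_0(x)+\theta(x)\frac{x\cdot M(c)x}{|x|^3}\Big).
\end{multline*}
The smooth function $\nabla f(x_i)-\nabla f(x_j)-M(c)x$ vanishes to third order at $x=0$. So the pair function in $G_0$ is uniformly Lipschitz, and it has range $1$. By Lemmas~\ref{lem:moments} and~\ref{lem:long}, $\langle|\nabla G_0|^2\rangle\lesssim N$.

\subsection*{The two-body problem}
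Let $\mu^2=-i\Lambda/2$ with $\operatorname{Re}\mu>0$. The function
\begin{equation*}
 u(x)=\frac{|x|}{\mu^2}+\frac{2(1-e^{-\mu|x|})}{\mu^4|x|}=\frac2{\mu^3}+\frac{|x|^2}{3\mu}-\frac{|x|^3}{12}+\cdots
\end{equation*}
solves $(-\Delta+\mu^2)u=|x|$ on $\R^3$. For a constant real matrix $M$ put
\begin{equation*}
 \beta_M=\tfrac\lambda4P_Mu,\qquad\alpha_M=\Lambda^{-1}\operatorname{Im}\beta_M .
\end{equation*}
By \eqref{eq:sigma}, $(-2\Delta-i\Lambda)\beta_M=\lambda\sigma_M$. Equivalently,
\begin{equation}\label{eq:twobody}
 -2\Delta\alpha_M=\operatorname{Re}\beta_M,\qquad(4\Delta^2+\Lambda^2)\alpha_M=\lambda\sigma_M .
\end{equation}
Now $u$ is $\delta^3$ times a fixed function of $x/\delta$. The coefficient of $|x|^3$ in $u$ is real, so the lowest odd power of $|x|$ in $\operatorname{Im}u$ is the fifth. For $|M|\lesssim1$ this gives
\begin{equation}\label{eq:alpha}
 \begin{aligned}
 |\partial^\gamma\beta_M|&\lesssim\delta^2(|x|+\delta)^{-1-|\gamma|}&&(|\gamma|\le1),\\
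 |\partial^\gamma\alpha_M|&\lesssim\delta^4(|x|+\delta)^{-1-|\gamma|}&&(|\gamma|\le3),\\
 |\partial^\gamma\alpha_M|&\lesssim|x|^{3-|\gamma|}&&(|\gamma|\ge3).
 \end{aligned}
\end{equation}

Define
\begin{equation*}
 a_z=\sum_{i<j}\phi_z(x_i,x_j),\qquad\phi_z(x_i,x_j)=\theta(x)\alpha_{M_z(c)}(x),\qquad\by_z=-2\nabla a_z .
\end{equation*}
Here and below, omitting the index $z$ means integration over $z$. By \eqref{eq:alpha} the family $\by_z$ is regular, uniformly in $\delta$. Moreover $h(a\Psi)=D_\by\Psi$.

On $\phi_z$ the Laplacian acts as $2\Delta_x+\frac12\Delta_c$. Terms with at most three $x$-derivatives on $\alpha$ are bounded, with gradient $\lesssim|x|^{-1}$. Hence \eqref{eq:twobody} gives $\Delta^2a_z+\Lambda^2a_z\equiv\lambda\sum\theta(x)\sigma_{M_z(c)}(x)$. Together with \eqref{eq:sing} and \eqref{eq:K} this yields
\begin{equation}\label{eq:rest}
 K_z-\cA(\by_z)-\Lambda^2a_z\equiv\lambda\sum_{i<j}\theta(x)\sigma_{B_{ij}}(x),
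\end{equation}
where
\begin{equation*}
 B_{ij}=B_{ij}(\by_z)=-4\nabla^2\alpha_{M_z(c)}(0)-2\sum_{k\ne i,j}(\nabla_1^2\phi_z)(c,x_k).
\end{equation*}
By \eqref{eq:alpha} we have $B_{ij}\preceq\delta$ and $\nabla B_{ij}\preceq1$. If $|x|\le1$ and $|c-x_k|\ge2|x|$ for all $k\ne i,j$, then also
\begin{equation}\label{eq:B}
 \partial^\gamma B_{ij}\preceq|x|^{1-|\gamma|}\qquad(|\gamma|\ge1).
\end{equation}

\subsection*{Isolated pairs}
The right side of \eqref{eq:rest} is small, but it is not admissible. We remove it by a second vector field. It suffices to do this when the pair is isolated, since Definition~\ref{def:adm} allows such a singularity at triple collisions. Put
\begin{equation*}
 \theta_{ij}=\theta\Big(\frac x\delta\Big)\prod_{k\ne i,j}\Big(1-\theta\Big(\frac{x_k-c}{4|x|}\Big)\Big),\qquad
 \zeta_B(x)=-\frac\lambda{1440}\nabla P_B|x|^5 .
\end{equation*}
The field $\zeta_B$ is odd and homogeneous of degree $2$. Since $\Delta^2|x|^5=360|x|$, it satisfies $-2\Delta\dv\zeta_B=\lambda\sigma_B$. Let $\by_z'$ have the components
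\begin{equation*}
 y_i'=\sum_{j\ne i}\xi_{ij},\qquad\xi_{ij}=\theta_{ij}\,\zeta_{B_{ij}}(x_i-x_j)=-\xi_{ji}.
\end{equation*}
On the support of $\theta_{ij}$ we have $|x|\le\delta$, and \eqref{eq:B} holds. Also $\partial^\gamma\theta_{ij}\preceq|x|^{-|\gamma|}$ for pairs near $z$. Therefore $\xi_{ij}$ is smooth for $x\ne0$, and
\begin{equation}\label{eq:xi}
 \partial^\gamma\xi_{ij}\preceq\delta|x|^{2-|\gamma|}\,1_{\{|x|\le\delta\}} .
\end{equation}
It follows that $\by_z'$ is regular, and that $\delta^{-2}D_{\by_z'}$ is admissible. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:Dy'}
 \|D_{\by'}\Psi\|_h\lesssim\delta^2\sqrt N .
\end{equation}

We claim that $B_{ij}(\by_z')=0$. Let $x_i=x_j$. If $x_k=x_i$ with $k\neq i$, then $\nabla\xi_{ik}=0$ by \eqref{eq:xi}. If $x_k\ne x_i$, then the electron $j$ makes $\theta_{ik}$ vanish near the given configuration. So $\nabla y_i'=0$, and likewise $\nabla y_j'=0$. This proves the claim, and \eqref{eq:sing} gives $\cA(\by_z')\equiv-\frac12\Delta\dv\by_z'$.

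The terms of $-\frac12\Delta\dv\by'_z$ in which all three derivatives fall on the argument of $\zeta$ add up to $\lambda\sum_{i<j}\theta_{ij}\sigma_{B_{ij}}$. By \eqref{eq:B}, a term with a derivative on $B_{ij}$ is $\preceq1$ with gradient $\preceq|x|^{-1}$.

Each remaining term, and also $(\theta(x)-\theta_{ij})\sigma_{B_{ij}}$, is $\preceq\delta|x|^{-1}$ with gradient $\preceq\delta|x|^{-2}+|x|^{-1}$. Such a term vanishes unless $|x|\ge\delta/2$, or $r_{ik}\le5|x|$ for a third electron $k$. In the first case it is $\preceq1$ with gradient $\preceq|x|^{-1}$. In the second case $|x|^{-1}\le5\min\{r_{ij}^{-1},r_{ik}^{-1}\}$, so that $|x|^{-2}+s|x|^{-1}\preceq s+t$. All these terms are thus admissible, and
\begin{equation}\label{eq:cancel}
 \cA(\by_z')\equiv\lambda\sum_{i<j}\theta(x)\sigma_{B_{ij}}(x).
\end{equation}

By \eqref{eq:rest} and \eqref{eq:cancel}, the family
\begin{equation*}
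 A_z=K_z-\cA(\by_z)-\Lambda^2a_z-\cA(\by_z')
\end{equation*}
is admissible. It is symmetric, and it satisfies the other assumptions of Lemma~\ref{lem:local}. Using \eqref{eq:comm}, we arrive at
\begin{equation*}
 \Xi=(h^2+\Lambda^2)a\Psi+hD_{\by'}\Psi+A\Psi+G\Psi,\qquad G=G_0+\lambda(\by+\by')\cdot\nabla\tilde W .
\end{equation*}
By Lemmas~\ref{lem:local} and~\ref{lem:long} and by \eqref{eq:gsr}, $\|A\Psi\|_h+\|G\Psi\|_h\lesssim\sqrt N$. We apply $(h^2+\Lambda^2)^{-1/2}$ and use \eqref{eq:Dy'}. The result is
\begin{equation}\label{eq:reduce}
 \big\|(h^2+\Lambda^2)^{-1/2}\Xi\big\|_h=\big(\|D_\by\Psi\|_h^2+\Lambda^2\|a\Psi\|_h^2\big)^{1/2}+O(\delta^2\sqrt N).
\end{equation}

\subsection*{The main term}
Put
\begin{equation*}
 b_z=\sum_{i<j}\theta(x)\operatorname{Re}\beta_{M_z(c)}(x),\qquad d_{ij}=\delta^2(r_{ij}+\delta)^{-2}1_{\{r_{ij}\le1\}} .
\end{equation*}
By Lemma~\ref{lem:reg},
\begin{equation}\label{eq:d}
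 \sum_{i\ne j}\langle d_{ij}^2\rangle\lesssim\delta^3N,\qquad
 \sum_{i,j,k\text{ distinct}}\langle d_{ij}d_{ik}\rangle\lesssim\delta^4\int\|t\Psi\|^2dz\lesssim\delta^4N .
\end{equation}
From \eqref{eq:gsr}, \eqref{eq:alpha} and \eqref{eq:d} we get $\int\|b_z\Psi\|_h^2\,dz\lesssim\delta^3N$.

We have $D_{\by_z}=-\Delta a_z-2\nabla a_z\cdot\nabla$. By \eqref{eq:twobody}, the coefficients of $D_{\by_z}-b_z$ contain at most one $x$-derivative of $\alpha$. So \eqref{eq:alpha} shows that $\delta^{-2}(D_{\by_z}-b_z)$ is admissible. The family $D_{\by_z}$ is itself admissible and antisymmetric, and it satisfies \eqref{eq:mz} with $m_z\preceq\delta^2|\Psi|$. By \eqref{eq:local}, Lemma~\ref{lem:adm} and the Cauchy--Schwarz inequality,
\begin{equation*}
 \|D_\by\Psi\|_h^2=\iint_{|z-z'|\le R_1}\hh(b_z\Psi,b_{z'}\Psi)\,dz\,dz'+O(\delta^{7/2}N).
\end{equation*}
The integrand equals $\langle\nabla b_z\cdot\nabla b_{z'}\rangle$, which vanishes for $|z-z'|>R_1$. So the integral is $\langle|\nabla b|^2\rangle$, and
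\begin{equation}\label{eq:maint}
 \|D_\by\Psi\|_h^2+\Lambda^2\|a\Psi\|_h^2=\Big\langle\Big|\nabla\sum_{i<j}\theta(x)\beta_{M(c)}(x)\Big|^2\Big\rangle+O(\delta^{7/2}N).
\end{equation}

We expand the square. By \eqref{eq:d}, products of two different pairs contribute $O(\delta^4N)$. Among the other terms, those with a derivative on $\theta$ or $M$ contribute at most $CN\int_{|x|\le1}\delta^4(|x|+\delta)^{-3}dx\lesssim\delta^{7/2}N$. Let $M_0=q\otimes q/|q|^2$. For the two functions \eqref{eq:f}, $M(c)$ equals $-M_0\cos(q\cdot c)$ and $-M_0\sin(q\cdot c)$. Up to $O(\delta^{7/2}N)$, the sum of \eqref{eq:maint} over $f$ is therefore
\begin{equation}\label{eq:maint2}
 N\int g(x)\theta(x)^2|\nabla\beta_{M_0}|^2dx=Ng(0)\int_{\R^3}|\nabla\beta_{M_0}|^2dx+O(\delta^{7/2}N),
\end{equation}
where we used \eqref{eq:holder} and \eqref{eq:alpha}.

The Fourier transform of $|x|$ is $-8\pi|k|^{-4}$. By \eqref{eq:sigma}, that of $\sigma_{M_0}$ is $4\pi(4\cos^2\vartheta-1)|k|^{-2}$, where $\vartheta$ is the angle between $k$ and $q$. The mean of $(4\cos^2\vartheta-1)^2$ over the sphere is $\frac{16}5-\frac83+1=\frac{23}{15}$. Hence
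\begin{equation}\label{eq:const}
 \int_{\R^3}|\nabla\beta_{M_0}|^2=8\lambda^2\,\frac{23}{15}\int_0^\infty\frac{dk}{4k^4+\Lambda^2}=\frac{46\pi}{15}\lambda^2\Lambda^{-3/2}.
\end{equation}
In particular the first term on the right of \eqref{eq:reduce} is $O(\delta^{3/2}\sqrt N)$. We square \eqref{eq:reduce}, and insert it together with \eqref{eq:maint}--\eqref{eq:const} into \eqref{eq:I}. Since $\delta^{7/2}=\Lambda^{-7/4}$, this proves \eqref{eq:scaled}, and hence \eqref{eq:main}.

\subsection*{The tail of $S_q$}
For the rest of this section we return to atomic units. Consider any sequence of data $(N,\Psi,q)$, and frequencies $\omega_k\to\infty$. By \eqref{eq:holder} we may pass to a subsequence along which $g(0)\to g_*$. Let $\mu_k$ be the image of the measure
\begin{equation*}
 \omega_k^{-1/2}|q|^{-4}\,\omega(\omega^2-\omega_p^2)^2\,dS_q(\omega)
\end{equation*}
under $\omega\mapsto s=\omega/\omega_k$. By \eqref{eq:main}, for every $\tau>0$,
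\begin{equation*}
 \int\frac{d\mu_k(s)}{s^2+\tau^2}\longrightarrow\frac{23\sqrt2\,\pi}{15}ng_*\tau^{-3/2}
 =\frac{46}{15}ng_*\int_0^\infty\frac{s^{-1/2}\,ds}{s^2+\tau^2}.
\end{equation*}
The limit tends to zero as $\tau\to\infty$, so the finite measures $(1+s^2)^{-1}d\mu_k$ are tight. Since a measure is determined by its Stieltjes transform, they converge weakly to $\frac{46}{15}ng_*(1+s^2)^{-1}s^{-1/2}ds$. Consequently
\begin{equation*}
 \omega_k^{9/2}|q|^{-4}S_q([\omega_k,\infty))=\int_{[1,\infty)}\frac{d\mu_k(s)}{s(s^2-\omega_p^2/\omega_k^2)^2}
 \longrightarrow\frac{46}{15}ng_*\int_1^\infty s^{-11/2}ds .
\end{equation*}
As the sequence was arbitrary, this proves \eqref{eq:tail} with the stated uniformity.

\subsection*{The kernel}
By the $f$-sum rule, $dp=2|q|^{-2}\omega\,dS_q$ is a probability measure. Put $X=\omega^2-\omega_p^2$, $m=\int X\,dp$ and $\Gamma=\Lambda^2+\omega_p^2$. Applying \eqref{eq:main} at one fixed $\Lambda$ gives $\int X^2(1+|X|)^{-1}dp\lesssim|q|^2$. Hence $\int|X|\,dp\lesssim|q|$. The identity
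\begin{equation*}
 \frac1{\Gamma+X}=\frac1\Gamma-\frac X{\Gamma^2}+\frac{X^2}{\Gamma^2(\Gamma+X)}
\end{equation*}
gives
\begin{equation*}
 -\frac{\chi(q,i\Lambda)}{n|q|^2}=\frac1\Gamma\Big(1-\frac{m-2|q|^{-2}I_q(\Lambda)}\Gamma\Big).
\end{equation*}
The numerator in the bracket is $O(|q|)$. So for large $\Lambda$, uniformly in $q$,
\begin{equation*}
 -\frac1{\chi(q,i\Lambda)}=\frac{\Lambda^2+\omega_p^2+m}{n|q|^2}-\frac{2I_q(\Lambda)}{n|q|^4}+O(\Lambda^{-2}).
\end{equation*}
For non-interacting electrons the measure $S_q$ is supported in $[0,C|q|]$. The same calculation with $\omega_p=0$ gives $-1/\chi_0=(\Lambda^2+m_0)/(n|q|^2)+O(\Lambda^{-2})$, with $m_0$ independent of $\Lambda$. Therefore
\begin{equation*}
 \fxc(q,i\Lambda)=\frac{m-m_0}{n|q|^2}-\frac{2I_q(\Lambda)}{n|q|^4}+O(\Lambda^{-2}),
\end{equation*}
and \eqref{eq:fxc} follows from \eqref{eq:main}. \qed

\section{The proof of Proposition~\ref{prop:g}.}

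We use the units of Remark~\ref{rem:scale} again.

\subsection*{Low density}
Let $\lambda\ge1$. In this part all constants are absolute. We test $h\Psi=0$ with $\varphi(x_1-x_2)\Psi$, where $\varphi\ge0$ is smooth, and apply Lemma~\ref{lem:insert} with $k=2$ for fixed $x_1,x_2$. Dropping the term $\varphi(|\nabla_1\Psi|^2+|\nabla_2\Psi|^2)$, we obtain
\begin{equation*}
 \Delta g\ge\lambda(w-C)g
\end{equation*}
in the sense of distributions. There is thus an absolute $r_0>0$ such that $\Delta g\ge\lambda g$ and $w_0\ge1$ on $B(0,r_0)$. For $r<r_0$ the mean of $g$ over the sphere $|x|=r$ is then at least $g(0)\sinh(\sqrt\lambda r)/(\sqrt\lambda r)$.

On the other hand $E_N\le C\lambda N$ by \eqref{eq:mu}. So \eqref{eq:stab} gives $\int w_0g=2\langle W_0\rangle/N\le C$. Integrating over $r_0/2<r<r_0$, we find $g(0)\le Ce^{-c\sqrt\lambda}$. Since $\lambda=2n^{-1/3}$, this is the second assertion.

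\subsection*{High density}
Let $\lambda\to0$ and $N\to\infty$. The constants in Lemmas~\ref{lem:moments} and~\ref{lem:reg} are uniform for $\lambda\le1$. Let $\Pi$ be the one-electron projection onto momenta $|k|\le k_F=(3\pi^2)^{1/3}$. Its rank is $N+o(N)$.

A Slater determinant of plane waves has non-positive interaction energy. By \eqref{eq:stab}, the kinetic energy of $\Psi$ therefore exceeds the least possible value by at most $C\lambda N$. If $n_k$ are the occupation numbers of the plane waves in $\Psi$, this means that
\begin{equation*}
 \sum_k\big||k|^2-k_F^2\big|\,\big|n_k-1_{\{|k|\le k_F\}}\big|=o(N).
\end{equation*}
A shell of width $\epsilon$ about the Fermi sphere contains $O(\epsilon N)+o(N)$ states. Hence $\sum_k|n_k-1_{\{|k|\le k_F\}}|=o(N)$.

Write the annihilation operator as $a(x)=a_<(x)+a_>(x)$ according to $\Pi$ and $1-\Pi$, with the spin included in $x$. The operators $a_<(x)$ are uniformly bounded, and we have just shown that
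\begin{equation}\label{eq:ph}
 \int\big(\|a_>(x)\Psi\|^2+\|a_<(x)^*\Psi\|^2\big)\,dx=o(N).
\end{equation}
Let $\mathcal N_x$ be the number of electrons in $B(x,1)$. Splitting $a_<(x)$ into its parts inside and outside this ball gives $\|\mathcal N_xa_<(x)\Psi\|\lesssim\|(\mathcal N_x+1)\Psi\|$. Also $\int\|\mathcal N_xa(x)\Psi\|^2dx\le\sum_i\langle\mathcal N_{x_i}^2\rangle$. By Lemma~\ref{lem:moments} we get $\int\|\mathcal N_xa_>(x)\Psi\|^2dx\lesssim N$. Together with \eqref{eq:ph} this yields
\begin{multline*}
 \iint_{|x-x'|<1}\big\|\big(a(x)a(x')-a_<(x)a_<(x')\big)\Psi\big\|^2\,dx\,dx'\\
 \lesssim\int\big(a_>(x)\Psi,(\mathcal N_x+1)a_>(x)\Psi\big)\,dx=o(N).
\end{multline*}
Moving the creation operators to the right gives
\begin{multline*}
 \|a_<(x)a_<(x')\Psi\|^2=\Pi(x,x)\Pi(x',x')-|\Pi(x,x')|^2\\
 +O\big(\|a_<(x)^*\Psi\|+\|a_<(x')^*\Psi\|\big).
\end{multline*}
Now $g(x)$ is the integral of $N^{-1}\|a(x'+x)a(x')\Psi\|^2$ over $x'$, summed over both spins. By \eqref{eq:ph}, $g$ therefore converges in $L^1(B(0,1))$ to
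\begin{equation*}
 1-2\,\Big|(2\pi)^{-3}\int_{|k|\le k_F}e^{ik\cdot x}\,dk\Big|^2 .
\end{equation*}
This function is continuous and equals $\frac12$ at $x=0$. The uniform bound \eqref{eq:holder} now gives $g(0)\to\frac12$. \qed

\begin{thebibliography}{99}

\bibitem{DL} F.~J. Dyson and A.~Lenard, \emph{Stability of matter. I}, J. Math. Phys. \textbf{8} (1967), 423--434.

\bibitem{FHHS} S.~Fournais, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and T.~\O stergaard S\o rensen, \emph{The electron density is smooth away from the nuclei}, Comm. Math. Phys. \textbf{228} (2002), 401--415.

\bibitem{FS} S.~Fournais and T.~\O stergaard S\o rensen, \emph{Estimates on derivatives of Coulombic wave functions and their electron densities}, J. Reine Angew. Math. \textbf{775} (2021), 1--38.

\bibitem{GMB} \emph{The Gell-Mann--Brueckner formula through constant order for Coulomb jellium in the thermodynamic limit}, preprint, arXiv:2612.34140 (2026).

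\bibitem{GL} A.~J. Glick and W.~F. Long, \emph{High-frequency damping in a degenerate electron gas}, Phys. Rev. B \textbf{4} (1971), 3455--3460.

\bibitem{GK} E.~K.~U. Gross and W.~Kohn, \emph{Local density-functional theory of frequency-dependent linear response}, Phys. Rev. Lett. \textbf{55} (1985), 2850--2852.

\bibitem{HHS} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and T.~\O stergaard S\o rensen, \emph{Electron wavefunctions and densities for atoms}, Ann. Henri Poincar\'e \textbf{2} (2001), 77--100.

\bibitem{HBZ} J.~Hofmann, M.~Barth and W.~Zwerger, \emph{Short-distance properties of Coulomb systems}, Phys. Rev. B \textbf{87} (2013), 235125.

\bibitem{Hunziker} W.~Hunziker, \emph{Distortion analyticity and molecular resonance curves}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{45} (1986), 339--358.

\bibitem{Kimball} J.~C. Kimball, \emph{Short-range correlations and the structure factor and momentum distribution of electrons}, J. Phys. A \textbf{8} (1975), 1513--1517.

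\bibitem{LN} E.~H. Lieb and H.~Narnhofer, \emph{The thermodynamic limit for jellium}, J. Stat. Phys. \textbf{12} (1975), 291--310.

\bibitem{NCT} R.~Nifos\`\i, S.~Conti and M.~P. Tosi, \emph{Dynamic exchange-correlation potentials for the electron gas in dimensionality $D=3$ and $D=2$}, Phys. Rev. B \textbf{58} (1998), 12758.

\bibitem{Puff} R.~D. Puff, \emph{Application of sum rules to the low-temperature interacting boson system}, Phys. Rev. \textbf{137} (1965), A406.

\bibitem{QV} Z.~Qian and G.~Vignale, \emph{Dynamical exchange-correlation potentials for an electron liquid}, Phys. Rev. B \textbf{65} (2002), 235121.

\bibitem{Sobolev} A.~V. Sobolev, \emph{Eigenvalue asymptotics for the one-particle density matrix}, Duke Math. J. \textbf{171} (2022), 3481--3513.

\bibitem{ST} D.~T. Son and E.~G. Thompson, \emph{Short-distance and short-time structure of a unitary Fermi gas}, Phys. Rev. A \textbf{81} (2010), 063634.

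\bibitem{SW} E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{TR} E.~Taylor and M.~Randeria, \emph{Viscosity of strongly interacting quantum fluids: spectral functions and sum rules}, Phys. Rev. A \textbf{81} (2010), 053610.

\bibitem{Thoma} E.~Thoma, \emph{Overcrowding and separation estimates for the Coulomb gas}, Comm. Pure Appl. Math. \textbf{77} (2024).

\end{thebibliography}

\end{document}
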